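\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\jump}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The H\"older spectrum of affine zipper curves]{The H\"older spectrum of arbitrary affine zipper fractal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

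\begin{abstract}
We determine the multifractal spectrum of the pointwise H\"older exponent of the linear parametrization of every affine zipper curve. No domination, separation, cone or symmetry condition is imposed, and the whole range of exponents is covered, endpoints included. The decreasing part of the spectrum is always the Legendre transform of the pressure. The increasing part is given by a max-min formula in the pressures of the irreducible blocks of the matrices. It follows that the multifractal formalism holds in full for irreducible systems and for non-degenerate dominated systems. In general it fails, and the pressure does not determine the spectrum. We also solve the problem for the exponent defined by polynomial approximation.
\end{abstract}

\maketitle

\section{Introduction and Statements}

The curves studied in this paper go back to Hutchinson \cite{Hut}. We use the terminology of B\'ar\'any, Kiss and Kolossv\'ary \cite{BKK}.

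\begin{definition}
Let $N\geq2$, and let $f_0,\dots,f_{N-1}$ be affine maps of $\R^d$ with invertible linear parts $A_0,\dots,A_{N-1}$, which are contractions for some norm $\|\cdot\|$. They form an \textnormal{affine zipper} with vertices $z_0,\dots,z_N$ and signature $(\varepsilon_0,\dots,\varepsilon_{N-1})\in\{0,1\}^N$ if
$$
f_i(z_0)=z_{i+\varepsilon_i}\quad\text{and}\quad f_i(z_N)=z_{i+1-\varepsilon_i}\quad\text{for all }i.
$$
The attractor $\Gamma=\bigcup_if_i(\Gamma)$ is the \textnormal{fractal curve} of the zipper.
\end{definition}

Fix a probability vector $(\lambda_0,\dots,\lambda_{N-1})$ with positive entries and put $x_i=\lambda_0+\dots+\lambda_{i-1}$. Let $g_i$ be the affine map of $[0,1]$ onto $[x_i,x_{i+1}]$ which is increasing if $\varepsilon_i=0$ and decreasing if $\varepsilon_i=1$. The \emph{linear parametrization} of $\Gamma$ is the unique continuous $v\colon[0,1]\to\R^d$ such that
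$$
v\circ g_i=f_i\circ v\quad\text{for all }i.
$$
We always assume that $v$ is not constant. Its regularity at a point $x$ is measured by
$$
\alpha(x)=\liminf_{y\to x}\frac{\log\|v(y)-v(x)\|}{\log|y-x|},
$$
or by the supremum $\alpha_p(x)$ of those $\beta$ for which $\|v(y)-Q(y)\|=O(|y-x|^\beta)$ with some $\R^d$-valued polynomial $Q$. We wish to find the Hausdorff dimension of
$$
E(\beta)=\{x\in[0,1]:\alpha(x)=\beta\}\quad\text{and}\quad E_p(\beta)=\{x\in[0,1]:\alpha_p(x)=\beta\},
$$
with the convention $\dim_H\emptyset=-\infty$.

Let $V$ be the smallest subspace of $\R^d$ modulo which $v$ is constant, that is, the span of $\Gamma-\Gamma$. Let $V_p\subseteq V$ be the smallest subspace modulo which $v$ is a polynomial. Both are invariant under the $A_i$, because $A_iv$ and $v\circ g_i$ differ by a constant. For a word $w=i_1\dots i_n$ in the set $\Sigma^*$ of finite words we write $A_w=A_{i_1}\cdots A_{i_n}$, and we define $\lambda_w$, $f_w$ and $g_w$ in the same way. Let $U$ be a non-zero invariant subspace and let $\|A_w\|_U$ be the norm of $A_w|U$. We take $U=V$ unless stated otherwise. The \emph{pressure} is
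\begin{equation}\label{eq:P}
P(t)=\sup\Big\{p\in\R:\sum_{w\in\Sigma^*}\|A_w\|_U^t\,\lambda_w^{-p}<\infty\Big\}.
\end{equation}
By Fekete's lemma, it is also the zero of $p\mapsto\lim_n\frac1n\log\sum_{|w|=n}\|A_w\|_U^t\lambda_w^{-p}$. We will see that $P$ is concave and differentiable at $0$. Put
$$
\alpha_{\min}=\lim_{t\to+\infty}\frac{P(t)}t,\quad \ha=P'(0),\quad \alpha_{\max}=\lim_{t\to-\infty}\frac{P(t)}t,\quad P^*(\beta)=\inf_{t\in\R}\{t\beta-P(t)\}.
$$
The \emph{multifractal formalism holds at $\beta$} if $\dim_HE(\beta)=P^*(\beta)$.

The formalism for solutions of functional equations was studied by Daubechies and Lagarias \cite{DL} and by Jaffard \cite{Jaf97}. For equal weights $\lambda_i$, Protasov \cite{Pro} expressed the local regularity of affine fractal curves through matrix products, and showed that its values fill an interval and that it is almost everywhere constant. The closest result to ours is that of \cite{BKK}. There the matrices have \emph{dominated splitting of index-1} in the sense of Bochi and Gourmelon \cite{BG}: they map the closure of a so-called multicone in projective space into its interior. The zipper is also \emph{non-degenerate}, which means that it satisfies the strong open set condition and that some $A_w(z_N-z_0)$ lies in the multicone. Under these hypotheses the formalism is proved in \cite{BKK} on a small interval $[\ha,\ha+\varepsilon]$. To reach $\alpha_{\min}$ the authors assume a symmetry between the first and the last map. To reach $\alpha_{\max}$ they assume that $z_N-z_0$ lies in a suitable invariant convex cone (their Assumption~A).

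More is known when the matrices reduce to scalars. Allaart \cite{All18} found the whole spectrum of $\alpha$ for zippers of similarities. In \cite{All20} he found the spectrum of $\alpha_p$ for real functions with a self-affine graph, extending work of Ben Slimane \cite{BS}; it may contain a linear piece which the formalism does not predict. Distribution functions of Gibbs measures were treated by Jaerisch and Sumi \cite{JS} and by Allaart and Jaerisch \cite{AJ}. On the symbolic side, Feng \cite{Feng} proved the formalism for the level sets of the top Lyapunov exponent of an irreducible family of matrices.

We treat all affine zippers. The answer involves the irreducible blocks of the matrices, and also the way in which these blocks are attached to each other. Let $\fA$ be the real algebra spanned by the maps $A_w|U$, the identity included. By the Wedderburn--Malcev theorem \cite[Section~11.6]{Pie},
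\begin{equation}\label{eq:WM}
\fA=\fS_1\oplus\dots\oplus\fS_q\oplus\fR
\end{equation}
as a vector space. Here the radical $\fR$ is a nilpotent ideal, and the $\fS_j$ are simple subalgebras which annihilate each other and whose units $e_j$ add up to the identity. We fix such a decomposition.

\begin{definition}
Let $B_{j,w}$ be the component of $A_w|U$ in $\fS_j$. We call $(B_{j,i})_{i=0}^{N-1}$ the $j$th \textnormal{block}. Its pressure $P_j$ is defined by \eqref{eq:P} with $\|B_{j,w}\|$ in place of $\|A_w\|_U$. We write $j\to k$, and call this a \textnormal{link}, if $e_j\fA e_k\neq0$.
\end{definition}

Up to isomorphism, the blocks are the distinct irreducible diagonal blocks in a block triangular form of the matrices, and $P_j$ can be computed from those. We always have $j\to j$. For upper triangular $2\times2$ matrices with two different diagonal blocks, $2\to1$ never holds, and $1\to2$ holds exactly when the matrices are not simultaneously diagonalizable.

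Our main result is the following.

\begin{theorem}\label{thm:main}
For every affine zipper, the set of values of $\alpha$ is $[\alpha_{\min},\alpha_{\max}]$, and $\alpha(x)=\ha$ for Lebesgue almost every $x$. For every $\beta\geq\ha$,
\begin{equation}\label{eq:right}
\dim_HE(\beta)=\inf_{t\in\R}\{t\beta-P(t)\},
\end{equation}
and for every $\beta\leq\ha$,
\begin{equation}\label{eq:left}
\dim_HE(\beta)=\max_{j\to k}\ \inf_{0\leq s\leq t}\ \max\{s\beta-P_j(s),\ t\beta-P_k(t)\}.
\end{equation}
\end{theorem}

A link $j\to k$ lets a product grow like block $j$ for a while, and like block $k$ afterwards. Hausdorff dimension sees all the intermediate scales, so this is profitable only when the first stretch has the larger dimension. The constraint $s\leq t$ is the dual form of this restriction.

Formula \eqref{eq:left} decides exactly when the formalism holds.

\begin{theorem}\label{thm:formalism}
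Let $t>0$ and $P'(t+)\leq\beta\leq P'(t-)$. The formalism holds at $\beta$ if and only if there is a link $j\to k$ with
\begin{equation}\label{eq:crit}
P_j(t)=P_k(t)=P(t)\quad\text{and}\quad P_k'(t+)\leq\beta\leq P_j'(t-).
\end{equation}
It holds on the whole of $[\alpha_{\min},\alpha_{\max}]$ in each of the following cases:
\begin{enumerate}
\item $P$ is differentiable on $(0,\infty)$;
\item the matrices act irreducibly on $V$;
\item the matrices have dominated splitting of index-1 and $V$ contains a line of the multicone, as it does for every non-degenerate system.
\end{enumerate}
\end{theorem}

So the open set condition, the symmetry and Assumption~A can all be removed from the results of \cite{BKK} on $E(\beta)$. In Section~\ref{sec:ex} we give two planar zippers with the same pressure function, such that the formalism holds for one while the spectrum of the other is neither concave nor continuous. Non-concave spectra caused by reducible matrix products are known for self-similar measures with overlaps, see Testud \cite{Tes}.

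For the exponent $\alpha_p$ there is one more source of singularities. Suppose that $v$ is not a polynomial and take $U=V_p$. At each point $x_i$, $1\leq i\leq N-1$, there are one-sided Taylor polynomials $T_i^-$ and $T_i^+$, which are constructed explicitly in Lemma~\ref{lem:taylor}. Their difference has the form
\begin{equation}\label{eq:jumps}
T_i^+(y)-T_i^-(y)=\sum_{n\geq1}\xi_{i,n}(y-x_i)^n,\qquad\xi_{i,n}\in V_p.
\end{equation}
For each $n$ such that some $\xi_{i,n}$ is non-zero, we introduce a new index $\jump n$. We put $P_{\jump n}(t)=nt$, and write $j\to\jump n$ if $e_j\fA\xi_{i,n}\neq0$ for some $i$. Let $n_0$ be the least such $n$, and $n_0=\infty$ if there is none.

\begin{theorem}\label{thm:poly}
Suppose that $v$ is not a polynomial, and define the pressure, the blocks and the links with $U=V_p$. Then the set of values of $\alpha_p$ is $[\min\{\alpha_{\min},n_0\},\alpha_{\max}]$, and $\alpha_p(x)=\ha$ for almost every $x$. Formulas \eqref{eq:right} and \eqref{eq:left} hold for $E_p(\beta)$, where the maximum in \eqref{eq:left} now includes the links $j\to\jump n$. If $V_p=V$, then $\alpha_p=\alpha$ everywhere.
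\end{theorem}

\begin{remark}
As in \cite{BKK}, the matrices are invertible, so we do not cover the vanishing scalars allowed in \cite{All18,All20}. Nor do we consider the regular exponent of \cite{BKK}, for which the lower limit defining $\alpha$ has to be a limit.
\end{remark}

Section~\ref{sec:pressure} contains the estimates on matrix products and on the pressure. In Section~\ref{sec:exponent} we express both exponents, at every point, through matrix products. The three theorems are proved in Section~\ref{sec:dim}, and Section~\ref{sec:ex} is devoted to examples.

\section{Pressure for matrices without dominated splitting}\label{sec:pressure}

Put $\ell(w)=-\log\lambda_w$, which is comparable to the length $|w|$. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the smallest and the largest weight. The letter $C$ denotes positive constants which do not depend on the words or scales involved.

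The projection of $\fA$ onto $\fS_j$ in \eqref{eq:WM} is an algebra homomorphism. Hence $B_{j,uw}=B_{j,u}B_{j,w}$ and $\|B_{j,w}\|\leq C\|A_w\|_U$. By the Cayley--Hamilton theorem, $A_i|U$ is invertible in $\fA$, so $B_{j,i}$ is invertible in $\fS_j$. In particular, $\log\|B_{j,w}\|$ and $\log\|A_w\|_U$ are $O(1+|w|)$.

A \emph{chain} is a sequence of indices $j_1,\dots,j_r$ such that $j_a\to j_b$ whenever $a<b$.

\begin{lemma}\label{lem:chain}
For every word $w$ there are a chain $j_1,\dots,j_r$ with $r\leq d$ and a factorization $w=w_1\dots w_r$ such that
$$
\|A_w\|_U\leq C(1+|w|)^d\prod_{a=1}^r\|B_{j_a,w_a}\|.
$$
For a fixed $0\neq\xi\in U$, the same bound holds for $\|A_w\xi\|$, with a chain which satisfies $e_{j_a}\fA\xi\neq0$ for all $a$.
\end{lemma}

\begin{proof}
Write $A_i|U=\sum_jB_{j,i}+R_i$ with $R_i\in\fR$, and expand the product $A_w|U$. Since $\fR^d=0$, we obtain at most $C(1+|w|)^d$ terms of the form
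$$
B_{j_1,u_1}R_{i_1}B_{j_2,u_2}\cdots R_{i_{r-1}}B_{j_r,u_r},\qquad w=u_1i_1u_2\dots i_{r-1}u_r,\quad r\leq d,
$$
where $B_{j,\emptyset}=e_j$. As $B_{j,u}=e_jB_{j,u}e_j$, such a term vanishes unless $j_1,\dots,j_r$ is a chain. It annihilates $\xi$ unless $e_{j_a}\fA\xi\neq0$ for all $a$. Take the largest term, put $w_a=u_ai_a$ for $a<r$ and $w_r=u_r$, and use $\|B_{j,u}\|\leq C\|B_{j,ui}\|$.
\end{proof}

Conversely, every link can be realized by a connecting word of bounded length. Part (1) of the next lemma is the quasi-multiplicativity of irreducible families from \cite{Feng}. Fix a finite set $\cC\subset\Sigma^*$ such that the maps $A_c|U$, $c\in\cC$, span $\fA$.

\begin{lemma}\label{lem:link}
For all words $u$ and $w$:
\begin{enumerate}
\item $\|B_{j,u}\|\,\|B_{j,w}\|\leq C\max_{c\in\cC}\|B_{j,ucw}\|$;
\item if $j\to k$, then $\|B_{j,u}\|\,\|B_{k,w}\|\leq C\max_{c\in\cC}\|A_{ucw}\|_U$;
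\item if $\xi\in U$ is fixed and $e_j\fA\xi\neq0$, then $\|B_{j,u}\|\leq C\max_{c\in\cC}\|A_{uc}\xi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fM$ be a non-zero subspace of $e_j\fA e_k$ with $\fS_j\fM\fS_k\subseteq\fM$, and let $(X_a)$ be a basis of $\fM$. Non-zero elements $S\in\fS_j$ and $S'\in\fS_k$ generate $\fS_j$ and $\fS_k$ as ideals. So $S\fM S'=0$ would imply $\fM=e_j\fM e_k=0$. By compactness,
\begin{equation}\label{eq:module}
\|S\|\,\|S'\|\leq C\max_a\|SX_aS'\|\quad\text{for all }S\in\fS_j,\ S'\in\fS_k.
\end{equation}
Part (1) follows by taking $k=j$ and $\fM=\fS_j$, which is spanned by the $B_{j,c}$.

For (2), put $\fR^0=\fA$ and let $r$ be maximal with $\fM=e_j\fR^re_k\neq0$. Since $e_j\fR^{r+1}e_k=0$, the radical parts of $A_u$ and $A_w$ drop out, and
$$
e_jA_uXA_we_k=B_{j,u}XB_{k,w}\quad\text{for }X\in\fM.
$$
Each $X_a$ is a fixed linear combination of the $A_c|U$, so \eqref{eq:module} gives (2).

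For (3), let $r$ be maximal with $e_j\fR^r\xi\neq0$. As before, $e_jA_uX\xi=B_{j,u}X\xi$ for $X\in e_j\fR^r$. The simple algebra $\fS_j$ acts faithfully on $e_j\fR^r\xi$, and we conclude in the same way.
\end{proof}

The formula for $t\geq0$ in the next proposition is due to Feng and K\"aenm\"aki \cite{FK}. We use the following theorem of Furstenberg and Kifer \cite{FuKi}. If i.i.d.\ random matrices $M_n$ take finitely many invertible values, and these have no common non-trivial invariant subspace, then for every $\xi\neq0$ the sequence $\frac1n\log\|M_n\cdots M_1\xi\|$ converges almost surely to the top Lyapunov exponent.

\begin{prop}\label{prop:pressure}
The functions $P$ and $P_j$ are finite and concave, equal to $-1$ at $0$, and differentiable at $0$. Moreover, $P(t)=\min_jP_j(t)$ for $t\geq0$, and $P(t)\geq\max_jP_j(t)$ for $t\leq0$.
\end{prop}

\begin{proof}
Finiteness and the value at $0$ are clear, and concavity follows from H\"older's inequality. From $\|B_{j,w}\|\leq C\|A_w\|_U$ we get $P\leq P_j$ on $[0,\infty)$ and $P\geq P_j$ on $(-\infty,0]$. If $t\geq0$ and $p<p'<\min_jP_j(t)$, then $(1+|w|)^{dt}\lambda_w^{p'-p}$ is bounded. By Lemma~\ref{lem:chain}, the series in \eqref{eq:P} is then dominated by a finite sum of products of the convergent series $\sum_w\|B_{j,w}\|^t\lambda_w^{-p'}$. Thus $P(t)=\min_jP_j(t)$.

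Next we show that $P_j$ is differentiable at $0$. An irreducible representation of $\fS_j$ is faithful, so we may replace the $B_{j,i}$ by an irreducible family of invertible matrices $B_i$. Let $\EE_n$ be the expectation over words of length $n$, where $w$ has probability $\lambda_w$. Put
$$
\chi=\lim_n\tfrac1n\EE_n\log\|B_w\|,\qquad H=-\sum_i\lambda_i\log\lambda_i,\qquad\beta_0=-\chi/H.
$$
The matrices $M_i=\lambda_i^{-\beta}B_i$ have top Lyapunov exponent $(\beta-\beta_0)H$. If $\EE_n\|M_w\|^t$ decays exponentially in $n$, then $P_j(t)\geq t\beta-1$.

Let $\beta<\beta_0$. Then $\EE_n\log\|M_w\|<0$ for some $n$, so $\EE_n\|M_w\|^t<1$ for some small $t>0$. Submultiplicativity gives the decay, and hence $P_j'(0+)\geq\beta$.

Let $\beta>\beta_0$. By the Furstenberg--Kifer theorem and bounded convergence, each unit vector $\xi$ has an $n$ with $\EE_n\log\|M_w\xi\|>0$. By compactness of the sphere, there are $n_1$, $t<0$ and $\rho<1$ such that each unit vector satisfies $\EE_n\|M_w\xi\|^t\leq\rho$ for some $1\leq n\leq n_1$. The numbers $m_n=\sup_{\|\xi\|=1}\EE_n\|M_w\xi\|^t$ therefore satisfy $m_n\leq\rho\max\{m_{n-1},\dots,m_{n-n_1}\}$ for $n\geq n_1$. As $\EE_n\|M_w\|^t\leq m_n$, we have the decay, and hence $P_j'(0-)\leq\beta$.

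By concavity, $P_j'(0)=\beta_0$. Finally, $P'(0-)\leq\min_jP_j'(0)=P'(0+)$, so $P$ is differentiable at $0$ as well.
\end{proof}

We now convert the pressure into large, evenly distributed sets of words. Call $\psi\colon\Sigma^*\to\R$ \emph{admissible} if $|\psi(w)|\leq C(1+|w|)$ and
$$
\max_{c\in\cC}\psi(ucw)\geq\psi(u)+\psi(w)-C\quad\text{for all }u,w.
$$
For $t\geq0$ put $F_\psi(t)=\inf\{\sigma:\sum_we^{t\psi(w)}\lambda_w^\sigma<\infty\}$. A \emph{packet} is a non-empty set $W$ of words of equal length, and $W[\zeta]$ denotes the proportion of its words which begin with the word $\zeta$.

\begin{definition}\label{def:att}
A pair $(y,\delta)\in\R\times[0,1]$ is \textnormal{attainable} for $\psi$ if there are packets $W_L$, $L\geq0$, such that as $L\to\infty$, uniformly in $w\in W_L$ and $\zeta\in\Sigma^*$,
$$
\ell(w)=L+o(L),\qquad\psi(w)\geq yL-o(L),\qquad W_L[\zeta]\leq e^{o(L)}\lambda_\zeta^\delta.
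$$
\end{definition}

\begin{prop}\label{prop:packets}
For every admissible $\psi$ there is a non-empty compact convex set $K$ of attainable pairs such that $F_\psi(t)\leq\max_{(y,\delta)\in K}(\delta+ty)$ for all $t\geq0$.
\end{prop}

\begin{proof}
Divide the words into classes $G$ according to the values of $|w|$, $L_G=\lfloor\ell(w)\rfloor$ and $Y_G=\lfloor\psi(w)\rfloor$. The weights of the words of a given length add up to $1$, so $\#G\leq e^{L_G+1}$. Let $K_0$ be the set of limit points of $(Y_G,\log\#G)/L_G$ as $L_G\to\infty$. This is a non-empty compact subset of $\R\times[0,1]$. Let $K$ be its convex hull. There are $O(L^2)$ classes with $L_G=L$. If $\sigma>\max_{K}(\delta+ty)$, then each of them contributes to $\sum_we^{t\psi(w)}\lambda_w^\sigma$ an amount exponentially small in $L$. This proves the inequality.

Let $(y,\delta)=\sum_{a=1}^3\theta_a(y_a,\delta_a)$ be a convex combination of points of $K_0$, and fix $\varepsilon>0$. Choose classes $G_a$ with $L_{G_a}>1/\varepsilon$ whose pairs are within $\varepsilon$ of $(y_a,\delta_a)$. Form a sequence $G^1,G^2,\dots$ in which $G_a$ occurs with frequency proportional to $\theta_a/L_{G_a}$, and put $\Lambda_r=L_{G^1}+\dots+L_{G^r}$. Given $L$, let $n$ be maximal with $\Lambda_n\leq L$, so that $n\leq\varepsilon L$. Below, $L$ is large in terms of $\varepsilon$, and the implied constants do not depend on $\varepsilon$. We have $\Lambda_n=L+O(\varepsilon L)$ and
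\begin{equation}\label{eq:mix}
\sum_{b=1}^r(Y_{G^b},\log\#G^b)=\Lambda_r\,(y,\delta)+O(\varepsilon L)\quad\text{for all }r\leq n.
\end{equation}

For every $(w_1,\dots,w_n)\in G^1\times\dots\times G^n$, admissibility gives $c_1,\dots,c_{n-1}\in\cC$ with
$$
\psi(w_1c_1w_2\dots c_{n-1}w_n)\geq\sum_{b=1}^n\psi(w_b)-Cn.
$$
One choice of $(c_1,\dots,c_{n-1})$ serves for a proportion at least $(\#\cC)^{-n}$ of the tuples. Let $W_L$ be the packet of the words obtained from these tuples. They satisfy $\ell(w)=L+O(\varepsilon L)$ and $\psi(w)\geq yL-O(\varepsilon L)$. Suppose that $\zeta$ is a prefix of one of them and contains exactly $r$ of the factors $w_b$ in full. Then $\ell(\zeta)\leq\Lambda_r+O(\varepsilon L)$, and by \eqref{eq:mix}
$$
W_L[\zeta]\leq(\#\cC)^n\prod_{b=1}^r(\#G^b)^{-1}\leq e^{O(\varepsilon L)}\lambda_\zeta^\delta.
$$
Letting $\varepsilon$ tend to $0$ slowly enough as $L\to\infty$ shows that $(y,\delta)$ is attainable.
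\end{proof}

\section{Pointwise H\"older exponent for arbitrary zippers}\label{sec:exponent}

From now on we treat two cases together.
\begin{itemize}
\item[(I)] $\gamma=\alpha$, $U=V$, and $\cP$ is the space of constant maps into $\R^d$.
\item[(II)] $\gamma=\alpha_p$, $U=V_p\neq0$, and $\cP$ is the space of $\R^d$-valued polynomials of degree at most $m$. Here $m$ is any integer not less than the degree of $v$ modulo $V_p$, and constants may depend on it.
\end{itemize}
In both cases $v$ is the sum of an element of $\cP$ and a function $v_0$ with values in $U$. Write $I_w=g_w([0,1])$. The first lemma takes the place of the cone conditions of \cite{BKK}: we compare the norm with the oscillation on a whole interval, and not with a single increment (cf.\ \cite{Pro}).

\begin{lemma}\label{lem:osc}
For every word $w$,
$$
C^{-1}\|A_w\|_U\leq\inf_{Q\in\cP}\sup_{y\in I_w}\|v(y)-Q(y)\|\leq C\|A_w\|_U.
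$$
\end{lemma}

\begin{proof}
Since $v\circ g_w-A_wv_0\in\cP$, the middle quantity is the value at $M=A_w|U$ of the seminorm $\inf_{Q\in\cP}\sup_{[0,1]}\|Mv_0-Q\|$ on linear maps $M\colon U\to\R^d$. If this seminorm vanishes at $M$, then $Mv_0\in\cP$. So $v$ is constant, respectively polynomial, modulo $\ker M$, and $M=0$ by the minimality of $U$. Thus it is a norm, and all norms on a finite-dimensional space are equivalent.
\end{proof}

For $1\leq i\leq N-1$, let $\cZ_i^+$ be the set of words $\zeta$ for which $x_i$ is the left endpoint of $I_\zeta$. Define $\cZ_i^-$ in the same way with the right endpoint, and put $\cZ_i=\cZ_i^+\cup\cZ_i^-$.

\begin{lemma}\label{lem:taylor}
In case (II) there are polynomials $T_i^\pm\in\cP$ such that $T_i^\pm(x_i)=v(x_i)$, the functions $v-T_i^\pm$ take values in $U$, and
$$
\|A_w(v(y)-T_i^\pm(y))\|\leq C|\zeta|^d\|A_{w\zeta}\|_U\quad\text{for all }w\in\Sigma^*,\ \zeta\in\cZ_i^\pm,\ y\in I_\zeta.
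$$
If $V_p=V$, then the $T_i^\pm$ are constant.
\end{lemma}

\begin{proof}
Fix $i$ and the sign. The set $\cZ_i^\pm$ consists of the non-empty prefixes of one infinite word. For such a prefix $\zeta$, the point $g_\zeta^{-1}(x_i)\in\{0,1\}$ determines the next letter, and hence the next such point. So the infinite word has the form $c\tau\tau\dots$, where $g_\tau$ fixes a point $x^*\in\{0,1\}$ and $g_c(x^*)=x_i$. Put $A=A_\tau$ and $\lambda=\lambda_\tau$. Then
$$
g_\tau(y)=x^*+\lambda(y-x^*)\quad\text{and}\quad v(g_\tau(y))-v(x^*)=A(v(y)-v(x^*)).
$$
Modulo $U$ we have $v(y)=v(x^*)+\sum_{n=1}^m\overline h_n(y-x^*)^n$. Comparing coefficients gives $A\overline h_n=\lambda^n\overline h_n$ in $\R^d/U$. Hence $\overline h_n$ has a lift $h_n\in\ker(A-\lambda^n)^d$, and we take $h_n=0$ if $\overline h_n=0$. Put
$$
T(y)=v(x^*)+\sum_{n=1}^mh_n(y-x^*)^n,\qquad T_i^\pm=f_c\circ T\circ g_c^{-1}.
$$
The function $v-T$ takes values in $U$. The function $v-T_i^\pm$ is a polynomial modulo $U$ and takes values in $U$ on $I_c$, so it does so everywhere. For $r\geq0$ and $y\in[0,1]$,
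$$
A^{-r}(v-T)(g_\tau^r(y))=(v-T)(y)+\sum_{n=1}^m\big(h_n-(\lambda^nA^{-1})^rh_n\big)(y-x^*)^n.
$$
The map $\lambda^nA^{-1}$ is unipotent on $\ker(A-\lambda^n)^d$, so the right-hand side is $O((1+r)^d)$. It follows that, for $\zeta=c\tau^r$ and $y\in I_\zeta$, the vector $A_\zeta^{-1}(v-T_i^\pm)(y)\in U$ has norm at most $C|\zeta|^d$. Apart from finitely many, every $\zeta\in\cZ_i^\pm$ extends some $c\tau^r$ by fewer than $|\tau|$ letters. So the bound holds for all $\zeta\in\cZ_i^\pm$, and it remains to apply $A_{w\zeta}$.
\end{proof}

This justifies \eqref{eq:jumps}. In case (I) put $\Omega(u)=\|A_u\|_U$. In case (II), let $\Omega(u)$ be the maximum of $\|A_u\|_U$ and of all the numbers
$$
\|A_w\xi_{i,n}\|\,\lambda_\zeta^n,\quad\text{where }u=w\zeta\text{ and }\zeta\in\cZ_i.
$$
Since the matrices are invertible,
\begin{equation}\label{eq:past}
\Omega(u'u)\geq e^{-C|u'|}\,\Omega(u).
\end{equation}
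We say that $u$ is \emph{near} $x$ if $\dist(x,I_u)\leq\lambda_u$. The next formula is in the spirit of Jaffard's description of regularity by wavelet leaders \cite{Jaf04}.

\begin{prop}\label{prop:exponent}
For every $x\in[0,1]$,
$$
\gamma(x)=\liminf_{|u|\to\infty,\ u\text{ near }x}\frac{\log\Omega(u)}{\log\lambda_u}.
$$
\end{prop}

\begin{proof}
Denote the right-hand side by $\gamma_*\geq0$. Let $0<\beta<\gamma(x)$. Enlarging $m$ if necessary, we find $Q\in\cP$ with $\|v(y)-Q(y)\|\leq C|y-x|^\beta$. If $u$ is near $x$, then Lemma~\ref{lem:osc} gives $\|A_u\|_U\leq C\lambda_u^\beta$.

In case (II), suppose also that $u=w\zeta$ with $\zeta\in\cZ_i$. Choose $\zeta^\pm\in\cZ_i^\pm$ with $\lambda_{\min}\lambda_\zeta\leq\lambda_{\zeta^\pm}\leq\lambda_\zeta$. The intervals $I_{w\zeta^\pm}$ meet $I_u$, so all their points are within $3\lambda_u$ of $x$. Hence $\|A_{w\zeta^\pm}\|_U\leq C\lambda_u^\beta$. By Lemma~\ref{lem:taylor}, the polynomial
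$$
f_w\circ T_i^\pm-Q\circ g_w=A_w(T_i^\pm-v)+(v-Q)\circ g_w
$$
is bounded by $C|u|^d\lambda_u^\beta$ on $I_{\zeta^\pm}$. Its coefficient of $(y-x_i)^n$ therefore has norm at most $C|u|^d\lambda_u^\beta\lambda_\zeta^{-n}$. Subtracting the two polynomials, we get $\|A_w\xi_{i,n}\|\lambda_\zeta^n\leq C|u|^d\lambda_u^\beta$. Thus $\gamma_*\geq\gamma(x)$ in both cases.

Conversely, let $0<\beta<\beta'<\gamma_*$, where $\beta$ is not an integer. For small $r$ put $J_r=[x-r,x+r]\cap[0,1]$. We claim that there is $Q_r\in\cP$ with
\begin{equation}\label{eq:approx}
\|v-Q_r\|\leq Cr^\beta\quad\text{on }J_r.
\end{equation}
Consider the minimal words $u$ with $\lambda_u\leq2r/\lambda_{\min}$. Their intervals tile $[0,1]$ and are longer than $2r$. So $J_r$ is covered by one of them, or by two adjacent ones, and these meet $J_r$. The corresponding words are near $x$, and satisfy $\Omega(u)\leq Cr^{\beta'}$. If there is only one interval, or if we are in case (I), then \eqref{eq:approx} follows from Lemma~\ref{lem:osc}.

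Otherwise the two words are $w\zeta^-$ and $w\zeta^+$, where $w$ is their longest common prefix and $\zeta^\pm\in\cZ_i^\pm$ for some $i$. Take $Q_r=f_w\circ T_i^-\circ g_w^{-1}$, so that $(v-Q_r)\circ g_w=A_w(v-T_i^-)$. By Lemma~\ref{lem:taylor} and \eqref{eq:jumps}, this is at most $C|\zeta^-|^d\Omega(w\zeta^-)$ on $I_{\zeta^-}$ and at most $C|\zeta^+|^d\Omega(w\zeta^+)$ on $I_{\zeta^+}$. As $|\zeta^\pm|=O(|\log r|)$, the claim follows.

The rest is the classical argument of Campanato. Write $Q_{2^{-k}}(y)=\sum_nq_{k,n}(y-x)^n$. By \eqref{eq:approx}, $\|q_{k+1,n}-q_{k,n}\|\leq C2^{k(n-\beta)}$. For $n>\beta$ this gives $q_{k,n}=O(2^{k(n-\beta)})$. For $n<\beta$ it gives a limit $q_n$ with $q_{k,n}-q_n=O(2^{k(n-\beta)})$. So $Q(y)=\sum_{n<\beta}q_n(y-x)^n$ belongs to $\cP$, and $\|v-Q\|\leq C2^{-k\beta}$ on $J_{2^{-k}}$ for all large $k$. Hence $\gamma(x)\geq\beta$.
\end{proof}

\section{Dimension of the level sets}\label{sec:dim}

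In case (II), the links now include those of the form $j\to\jump n$. For a given $\beta\in\R$ put $F_j(t)=t\beta-P_j(t)$. This is a convex function, with $F_j(0)=1$ for a block and $F_{\jump n}(0)=0$. Define
\begin{gather*}
D_{jk}(\beta)=\inf_{0\leq s\leq t}\max\{F_j(s),F_k(t)\},\qquad D^-(\beta)=\max_{j\to k}D_{jk}(\beta),\\
D^+(\beta)=\inf_{t\leq0}\{t\beta-P(t)\}.
\end{gather*}
All of these are at most $1$. For a block put $\Phi_j(w)=\|B_{j,w}\|$. Put $\Phi_{\jump n}(w)=\lambda_w^n$ if $w\in\bigcup_i\cZ_i$, and $\Phi_{\jump n}(w)=0$ otherwise. Each $\cZ_i$ contains two words of each positive length. So for both kinds of index,
\begin{equation}\label{eq:sum}
\sum_w\big(\Phi_j(w)\lambda_w^{-\beta}\big)^t\lambda_w^\sigma<\infty\quad\text{if }t>0\text{ and }\sigma>F_j(t).
\end{equation}

\begin{prop}\label{prop:upper}
For every $\beta$ we have $\dim_H\{\gamma\leq\beta\}\leq D^-(\beta)$ and $\dim_H\{\gamma\geq\beta\}\leq D^+(\beta)$. In particular, each set is empty if its bound is negative.
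\end{prop}

\begin{proof}
By Lemma~\ref{lem:chain}, every word $u$ admits a chain $j_1,\dots,j_r$ with $r\leq d+1$ and a factorization $u=w_1\dots w_r$ such that
\begin{equation}\label{eq:Omega}
\Omega(u)\leq C(1+|u|)^d\prod_{a=1}^r\Phi_{j_a}(w_a).
\end{equation}
Here $j_1$ is a block, and only $j_r$ can be of the form $\jump n$.

Let $\sigma>D^-(\beta)$ and fix such a chain. The sets $O_a=\{t>0:F_{j_a}(t)<\sigma\}$ are open intervals. Every index of the chain belongs to a link, so they are non-empty. For $a<b$, the inequality $D_{j_aj_b}(\beta)<\sigma$ gives $\inf O_a<\sup O_b$. So for small $\eta>0$, the numbers $t_b=\eta+\max_{a\leq b}\inf O_a$ satisfy
$$
0<t_1\leq\dots\leq t_r\quad\text{and}\quad t_b\in O_b.
$$
There are finitely many chains, so we can choose $\beta'>\beta$ with $t_b\beta'-P_{j_b}(t_b)<\sigma$ for all of them. Put
$$
X_a=\log\big(\Phi_{j_a}(w_a)\lambda_{w_a}^{-\beta'}\big),\qquad Y_b=\sum_{a\leq b}t_aX_a.
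$$
By \eqref{eq:sum}, applied with $\beta'$, the sum $Z$ of $e^{Y_b}\lambda_{w_1\dots w_b}^\sigma$ over all chains, all $b$ and all tuples $(w_1,\dots,w_b)$ is finite.

Let $\gamma(x)\leq\beta$. By Proposition~\ref{prop:exponent} and \eqref{eq:Omega}, there are words $u=w_1\dots w_r$ near $x$ for which $\sum_aX_a$ is arbitrarily large. Summation by parts, with $t_{r+1}^{-1}=0$, gives
$$
\sum_{a=1}^rX_a=\sum_{b=1}^r(t_b^{-1}-t_{b+1}^{-1})Y_b\leq t_1^{-1}\max_bY_b.
$$
Every prefix of a word near $x$ is near $x$. Hence, for every $R$, the set $\{\gamma\leq\beta\}$ is covered by the threefold enlargements of the intervals $I_{w_1\dots w_b}$ with $Y_b\geq R$. The sum of $\lambda_{w_1\dots w_b}^\sigma$ over these is at most $e^{-R}Z$. If $\sigma>0$, it follows that $\mathcal H^\sigma(\{\gamma\leq\beta\})=0$. If $\sigma\leq0$, then the cover is empty for large $R$.

Now let $\sigma>D^+(\beta)$. Choose $t\leq0$ and $\beta'<\beta$ with $t\beta'-P(t)<\sigma$. By Proposition~\ref{prop:exponent}, every $x$ with $\gamma(x)\geq\beta$ lies in infinitely many intervals $I_w$ with $\|A_w\|_U\leq\lambda_w^{\beta'}$. The sum of $\lambda_w^\sigma$ over these words is at most $\sum_w\|A_w\|_U^t\lambda_w^{\sigma-t\beta'}<\infty$, and we conclude as before.
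\end{proof}

For the lower bounds we construct measures on the space $\Sigma$ of infinite words, and project them by the coding map $\pi\colon\Sigma\to[0,1]$. Suppose that a probability measure $\mu$ on $\Sigma$ satisfies, on cylinders,
\begin{equation}\label{eq:frostman}
\mu[\zeta]\leq C_\sigma\lambda_\zeta^\sigma\quad\text{for all }\zeta\in\Sigma^*\text{ and all }\sigma<D.
\end{equation}
An interval of length $r$ meets boundedly many of the $I_\zeta$ for which $\zeta$ is minimal with $\lambda_\zeta\leq r$. So, by the mass distribution principle, $\pi_*\mu$ vanishes on every set of dimension less than $D$.

\begin{prop}\label{prop:lowerleft}
If $D=D^-(\beta)>-\infty$, then there is a probability measure on $\{\gamma\leq\beta\}$ which vanishes on every set of dimension less than $D$.
\end{prop}

\begin{proof}
Choose a link $j\to k$ with $D_{jk}(\beta)=D$. For a block $j$, the function $\psi_j(w)=\log\Phi_j(w)+\beta\ell(w)$ is admissible by Lemma~\ref{lem:link}(1), and $F_{\psi_j}=F_j$. Let $K_j$ be the set given by Proposition~\ref{prop:packets}. If $k$ is a block, define $\psi_k$ and $K_k$ in the same way. If $k=\jump n$, fix $i$ with $e_j\fA\xi_{i,n}\neq0$, define $\psi_k$ by the same formula, and put $K_k=\{(\beta-n,0)\}$. This pair is attained by packets consisting of a single word of $\cZ_i$, and $F_k(t)=t(\beta-n)$.

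\emph{Step 1: duality.} We claim that there are $\theta\in[0,1]$, $(y_1,\delta_1)\in K_j$ and $(y_2,\delta_2)\in K_k$ such that
\begin{equation}\label{eq:dual}
\theta(\delta_1-D)\geq0,\qquad\theta(\delta_1-D)+(1-\theta)(\delta_2-D)\geq0,\qquad\theta y_1+(1-\theta)y_2\geq0.
\end{equation}
The triples of left-hand sides form the convex hull of the two compact convex sets
$$
\{(\delta-D,\delta-D,y):(y,\delta)\in K_j\}\quad\text{and}\quad\{(0,\delta-D,y):(y,\delta)\in K_k\}.
$$
If this hull misses $[0,\infty)^3$, then some vector $(p_1,p_2,p_3)$ with non-negative entries has negative scalar product with all its points. By compactness we may take the entries positive. Proposition~\ref{prop:packets} then gives $F_j(p_3/(p_1+p_2))<D$ and $F_k(p_3/p_2)<D$. This contradicts $D=D_{jk}(\beta)$.

\emph{Step 2: joining two packets.} Let $W^1_L$ and $W^2_L$ be packets attaining the two pairs. By parts (2) and (3) of Lemma~\ref{lem:link}, for every $(u,w)\in W^1_{\theta L}\times W^2_{(1-\theta)L}$ there is $c\in\cC$ with $\Omega(ucw)\geq C^{-1}\Phi_j(u)\Phi_k(w)$. One word $c$ serves for a proportion at least $1/\#\cC$ of the pairs. Let $W_L$ be the packet of the resulting words $ucw$. We claim that, uniformly in $w'\in W_L$ and $\zeta\in\Sigma^*$,
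\begin{equation}\label{eq:stage}
\ell(w')=L+o(L),\qquad\Omega(w')\geq e^{-\beta L-o(L)},\qquad W_L[\zeta]\leq e^{o(L)}\lambda_\zeta^D.
\end{equation}
The first estimate is clear, and the second follows from the last inequality in \eqref{eq:dual}. For the third, let $\zeta$ be a prefix of some $ucw\in W_L$. Let $\ell_1$ and $\ell_2$ be the values of $\ell$ on the parts of $\zeta$ which lie in $u$ and in $w$. Then $\ell(\zeta)=\ell_1+\ell_2+O(1)$ and
$$
W_L[\zeta]\leq\exp(-\delta_1\ell_1-\delta_2\ell_2+o(L)).
$$
Up to $o(L)$, the point $(\ell_1,\ell_2)$ lies on the broken line with corners $(0,0)$, $(\theta L,0)$ and $(\theta L,(1-\theta)L)$. By \eqref{eq:dual}, the linear function $(\delta_1-D)\ell_1+(\delta_2-D)\ell_2$ is non-negative at the three corners. This proves \eqref{eq:stage}.

\emph{Step 3: the measure.} Let $\mu$ be the law of an infinite word built in independent stages. Stage $r$ consists of $\lceil L_r/r\rceil$ independent letters with distribution $(\lambda_i)$, followed by a uniformly chosen word of $W_{L_r}$. We take $L_r\geq r$ so large that the previous stages have at most $L_r/r$ letters in total, and that the last factor $e^{o(L_r)}$ in \eqref{eq:stage} is at most $\lambda_{\max}^{-L_r/r^2}$.

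We check that stage $r$ begins with a given word $\zeta$ with probability at most $\lambda_\zeta^{D-1/r}$. If $|\zeta|\leq\lceil L_r/r\rceil$, then this probability is $\lambda_\zeta$, and $D\leq1$. Otherwise write $\zeta=\zeta_1\zeta_2$ with $|\zeta_1|=\lceil L_r/r\rceil$. The probability is at most
$$
\lambda_{\zeta_1}\,\lambda_{\max}^{-L_r/r^2}\,\lambda_{\zeta_2}^D\leq\lambda_{\zeta_1}^{1-1/r}\lambda_{\zeta_2}^D\leq\lambda_\zeta^{D-1/r}.
$$
Multiplying over the stages, we obtain \eqref{eq:frostman}.

Let $u_r$ be the word formed by the first $r$ stages of a point in the support of $\mu$. Then $u_r=u'w'$, where $w'\in W_{L_r}$ and $|u'|=O(L_r/r)$. By \eqref{eq:past} and \eqref{eq:stage}, $\ell(u_r)=L_r+o(L_r)$ and $\Omega(u_r)\geq e^{-\beta L_r-o(L_r)}$. So $\gamma\leq\beta$ at the projection of this point, by Proposition~\ref{prop:exponent}. Thus $\pi_*\mu$ is the required measure.
\end{proof}

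\begin{prop}\label{prop:lowerright}
If $D=D^+(\beta)>-\infty$, then there is a probability measure on $\{\gamma\geq\beta\}$ which vanishes on every set of dimension less than $D$.
\end{prop}

\begin{proof}
The function $\psi(w)=-\log\|A_w\|_U-\beta\ell(w)$ is superadditive, hence admissible, and $F_\psi(t)=-t\beta-P(-t)\geq D$ for $t\geq0$. The set $K$ of Proposition~\ref{prop:packets} contains a pair with $y\geq0$ and $\delta\geq D$. Indeed, otherwise separation gives $t>0$ with $\delta+ty<D$ on $K$, so that $F_\psi(t)<D$. Let $W_L$ be packets attaining this pair.

Fix a word $c$ with $I_c\subset(0,1)$, and let $\kappa=\dist(I_c,\{0,1\})$. Let $\mu$ be the law of $w_1cw_2c\dots$, where the $w_r\in W_r$ are uniform and independent. Put $u_r=w_1c\dots w_rc$ and $\Lambda_r=1+\dots+r$. Uniformly on the support of $\mu$,
$$
\ell(u_r)=\Lambda_r+o(\Lambda_r),\qquad\|A_{u_r}\|_U\leq e^{-\beta\Lambda_r+o(\Lambda_r)},\qquad\mu[u_r]\leq e^{-\delta\Lambda_r+o(\Lambda_r)}.
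$$
Since $\Lambda_{r+1}/\Lambda_r\to1$, this gives \eqref{eq:frostman}.

Let $x=\pi(w_1cw_2c\dots)$. Its distance from the endpoints of $I_{u_r}$ is at least $\kappa\lambda_{u_{r+1}}$. Given a long word $u$ near $x$, let $r$ be maximal with $2\lambda_u<\kappa\lambda_{u_{r+1}}$. Then $\ell(u)=\Lambda_r+o(\Lambda_r)$, and $I_u$ lies in the interior of $I_{u_r}$. So $u_r$ is a prefix of $u$. If $u=w\zeta$ with $\zeta\in\cZ_i$, then $u_r$ is even a prefix of $w$. This is because the point $g_w(x_i)\in I_u$ is not interior to any interval $I_{w'}$ with $|w'|>|w|$. As the matrices are contractions, $\Omega(u)\leq C\|A_{u_r}\|_U$. Proposition~\ref{prop:exponent} now gives $\gamma(x)\geq\beta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:poly}]
By the last three propositions, each of $D^\pm(\beta)$ is either $-\infty$ or in $[0,1]$. By Proposition~\ref{prop:pressure}, $P_j'(0)\geq\ha$ for all blocks. So for $\beta<\ha$, all the $F_j$ are less than $1$ at small $t>0$, and $D^-(\beta)<1$. Likewise $D^+(\beta)<1$ for $\beta>\ha$. Proposition~\ref{prop:upper} now shows that $\gamma=\ha$ almost everywhere, and then that $D^\pm(\ha)=1=\dim_H\{\gamma=\ha\}$.

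Let $\beta<\ha$ and $D=D^-(\beta)$. If $D=-\infty$, then $\{\gamma=\beta\}$ is empty. Suppose that $D\geq0$. Since $D<1=F_j(0)$ for every block $j$, there is $s_0>0$ such that all the infima $D_{jk}(\beta)$ may be restricted to $s_0\leq s\leq t$. Hence
$$
D^-(\beta')\leq D-s_0(\beta-\beta')<D\quad\text{for all }\beta'<\beta.
$$
By Proposition~\ref{prop:upper}, the measure of Proposition~\ref{prop:lowerleft} vanishes on each set $\{\gamma\leq\beta'\}$. It is therefore carried by $\{\gamma=\beta\}$, and this set has dimension exactly $D$. This is \eqref{eq:left}.

For $\beta>\ha$, the infimum $D^+(\beta)<1$ may be restricted to $t\leq-s_0$ for some $s_0>0$. The same argument, with Proposition~\ref{prop:lowerright}, gives $\dim_H\{\gamma=\beta\}=D^+(\beta)$. For $\beta\geq\ha$ and $t\geq0$ we have $t\beta-P(t)\geq1$, so $D^+(\beta)=P^*(\beta)$. This is \eqref{eq:right}.

It remains to find where $D^\pm$ are finite. Put $n_0=\infty$ in case (I). If $\beta<\min\{\alpha_{\min},n_0\}$, then every $F_j$ tends to $-\infty$, so $D^-(\beta)=-\infty$. If $\beta\geq n_0$, then there is a link $j\to\jump{n_0}$, and it gives $D^-(\beta)\geq0$. If $\beta>\alpha_{\min}$, then some block has $F_j(t)\to+\infty$, so $D^-(\beta)$ is finite and hence non-negative. As $D^-$ is upper semicontinuous, $D^-(\alpha_{\min})\geq0$ too. In the same way, $D^+(\beta)$ is finite exactly for $\beta\leq\alpha_{\max}$.

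Finally, if $V_p=V$, then all the $\xi_{i,n}$ vanish by Lemma~\ref{lem:taylor}. So $\Omega$ is the same in the two cases, and $\alpha_p=\alpha$ by Proposition~\ref{prop:exponent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formalism}]
Let $t$ and $\beta$ be as in the statement. Then $\beta\leq\ha$, and
$$
F^*:=P^*(\beta)=t\beta-P(t)=\max_jF_j(t)\geq D^-(\beta).
$$
By convexity, \eqref{eq:crit} says that $F_j\geq F^*$ on $[0,t]$ and $F_k\geq F^*$ on $[t,\infty)$. This implies $D_{jk}(\beta)\geq F^*$.

Conversely, suppose that $D_{jk}(\beta)=F^*$ for a link $j\to k$. Put $O_j=\{s\geq0:F_j(s)<F^*\}$, and define $O_k$ likewise. If one of these sets is empty, then $j\to j$ or $k\to k$ satisfies \eqref{eq:crit}. Otherwise both are relatively open intervals in $[0,\infty)$, and by convexity both have $t$ in their closure. Since $D_{jk}(\beta)=F^*$, every point of $O_k$ is smaller than every point of $O_j$. Hence $O_k\subset[0,t)$ and $O_j\subset(t,\infty)$, which is \eqref{eq:crit}.

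Assume (1). For $\alpha_{\min}<\beta<\ha$ there is $t>0$ with $P'(t)=\beta$. Choose $j$ with $P_j(t)=P(t)$. As $P_j$ is concave and $P_j\geq P$ near $t$, we get $P_j'(t)=\beta$. So $j\to j$ satisfies \eqref{eq:crit}. For $\beta=\alpha_{\min}$ all the $F_j$ are non-increasing on $[0,\infty)$, and therefore
$$
P^*(\beta)=\inf_{t\geq0}\max_jF_j(t)=\max_j\inf_{t\geq0}F_j(t)\leq D^-(\beta)\leq P^*(\beta).
$$
The range $\beta\geq\ha$ is covered by \eqref{eq:right}.

In case (2) there is a single block, its pressure is $P$, and \eqref{eq:left} reduces to $P^*(\beta)$.

For (3) we use two facts on dominated matrices from \cite[Section~2]{BKK}. First, $\|A_w\xi\|\geq C^{-1}\|A_w\|\,\|\xi\|$ for every $\xi$ whose direction lies in the multicone. Second, the pressure defined with the norms $\|A_w\|$ on $\R^d$ is continuously differentiable. By the first fact this pressure equals $P$, so (1) applies. For a non-degenerate system, $V$ contains a vector $A_w(z_N-z_0)$ whose direction lies in the multicone.
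\end{proof}

\section{Examples: de Rham's curve and reducible zippers}\label{sec:ex}

\subsection{De Rham's curve}
For $0<\omega<1/2$, de Rham's curve is generated by a zipper with two maps, whose linear parts are
$$
A_0=\begin{bmatrix}\omega&0\\ \omega&1-2\omega\end{bmatrix},\qquad A_1=\begin{bmatrix}1-2\omega&\omega\\0&\omega\end{bmatrix}.
$$
The eigenlines of $A_0$ are spanned by $(0,1)$ and $(3\omega-1,\omega)$, and those of $A_1$ by $(1,0)$ and $(\omega,3\omega-1)$. So the pair is irreducible unless $\omega=1/4$. For $\omega\neq1/4$ the function $v$ is not a polynomial, since its leading coefficient would be a common eigenvector. Hence $V_p=V=\R^2$, and Theorems~\ref{thm:formalism} and \ref{thm:poly} give the following.

\begin{prop}
For every $\omega\neq1/4$ and all weights $(\lambda_0,\lambda_1)$, we have $\alpha_p=\alpha$ everywhere, and $\dim_HE(\beta)=P^*(\beta)$ for all $\beta\in[\alpha_{\min},\alpha_{\max}]$.
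\end{prop}

In \cite{BKK} this spectrum was found for $\alpha$, with equal weights and $\omega\neq1/3$. At $\omega=1/3$ the matrices are not dominated.

\subsection{Two zippers with the same pressure}
Take $N=3$, equal weights, zero signature and $0\leq\kappa\leq1/4$. Let
$$
A_0=\begin{bmatrix}1/3&\kappa\\0&1/4\end{bmatrix},\qquad A_1=\begin{bmatrix}1/3&0\\0&1/2\end{bmatrix},\qquad A_2=\begin{bmatrix}1/3&-\kappa\\0&1/4\end{bmatrix}.
$$
Put $z_0=0$, $z_{i+1}=z_i+A_i(1,1)^T$ and $f_i(x)=A_ix+z_i$. Then $z_3=(1,1)^T$, so this is an affine zipper, and $V=\R^2$. The two blocks have pressures
$$
P_1(t)=t-1\quad\text{and}\quad P_2(t)=-\log_3(2\cdot4^{-t}+2^{-t}).
$$
Let $h=P_2'(1)=\frac32\log_32<1$.

\begin{prop}
The pressure $P$ does not depend on $\kappa$, and $P^*(\beta)=\beta$ on $[h,1]$. If $\kappa>0$, then the formalism holds on $[\alpha_{\min},\alpha_{\max}]$. If $\kappa=0$, then it fails at every $\beta\in(h,1)$, and the spectrum is neither concave nor continuous on $[\alpha_{\min},\alpha_{\max}]$.
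\end{prop}

\begin{proof}
The strictly concave function $P_2$ agrees with $P_1$ at $0$ and at $1$. By Proposition~\ref{prop:pressure}, $P=P_1$ on $[0,1]$ and $P=P_2$ on $[1,\infty)$. On $(-\infty,0]$ we have $P\geq P_1$, and concavity with $P'(0)=1$ forces equality. Thus $\ha=\alpha_{\max}=1$, and the only corner of $P$ is at $t=1$, with slopes $1$ and $h$.

If $\kappa>0$, then the matrices are not simultaneously diagonalizable, so $1\to2$. This link satisfies \eqref{eq:crit} at $t=1$ for all $\beta\in[h,1]$. The other values of $\beta$ are handled as in the proof of Theorem~\ref{thm:formalism}(1).

If $\kappa=0$, then the only links are $1\to1$ and $2\to2$. For $\beta<1$, formula \eqref{eq:left} gives $\dim_HE(\beta)=\inf_{t\geq0}\{t\beta-P_2(t)\}$. The right-hand side is less than $\beta$ for $h<\beta\leq1$, whereas $\dim_HE(1)=1$.
\end{proof}

\subsection{Self-affine graphs}
Let $\phi\colon[0,1]\to\R$ be continuous and not a polynomial. Suppose that each $\phi\circ g_i-d_i\phi$ is an affine function, where $0<|d_i|<1$. Then $v(x)=(x,\phi(x))$ parametrizes an affine zipper, and $V_p$ is the vertical axis. There is one block, with pressure given by $\sum_i|d_i|^t\lambda_i^{-P(t)}=1$, and only $n=1$ can occur in \eqref{eq:jumps}. If all the $\xi_{i,1}$ vanish, then Theorem~\ref{thm:poly} gives $\dim_HE_p(\beta)=P^*(\beta)$ for all $\beta$. Otherwise this remains true outside $[1,\ha]$, while
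$$
\dim_HE_p(\beta)=\inf_{t\geq0}\big\{t\beta-\min\{P(t),t\}\big\}\quad\text{for }1\leq\beta\leq\ha.
$$
If $|d_i|<\lambda_i$ for all $i$, then $P(\sigma)=\sigma$ for a unique $\sigma>0$, and the last expression equals $\sigma(\beta-1)$ on $[1,P'(\sigma)]$. This is the linear piece found by Ben Slimane \cite{BS} and Allaart \cite{All20}. In our terms it comes from the link $1\to\jump1$.

\end{document}
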